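\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{State Convertibility without Haag Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local operations and classical communication (LOCC) for commuting factors $\A$ and $\B$, not of type I, which act irreducibly but need not be each other's commutants. We assume a normal conditional expectation from $\B'$ onto $\A$, as exists whenever the Jones index $I$ is finite. We prove that $\A$ is of type III if and only if \emph{every quantum channel} on the joint system is a pointwise limit of LOCC protocols with one message in each direction. A single message then suffices for all pure-state conversions if and only if Haag duality holds. The index measures what the failure of duality costs. In type $\mathrm{III}_1$ with $I$ finite, arbitrary pure-state conversion takes $\log_2I$ bits in each direction, up to a constant depending only on the error. In type II with a trace-preserving expectation, the distillable entanglement and the entanglement cost of a pure state are its two marginal entropies, and the supremum of their difference is $\log I$.
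\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a resource because separated parties are limited in what they can do. If they act locally and exchange only classical messages, then most transformations of their joint system are out of reach. A basic task of quantum information theory is to decide which transformations remain possible, and at what cost.

For pure states of two finite-dimensional systems there are three classical answers. Nielsen's theorem \cite{nielsen} describes LOCC convertibility by majorisation. Lo and Popescu \cite{lp} showed that a single message is as good as any conversation. Finally, conversion of many copies is reversible, so that the entropy of a marginal is the only asymptotic measure of entanglement \cite{bbps,pr}. All three rest on the fact that one party alone can convert between two purifications of the other party's state.

For systems with infinitely many degrees of freedom, the parties are described by commuting von Neumann algebras $\A$ and $\B$. Crann, Kribs, Levene and Todorov \cite{cklt} defined LOCC in this setting and extended the theorems of Nielsen and of Lo and Popescu to semi-finite factors. They asked about type III factors, about distillation and dilution, and about the uniqueness of asymptotic entanglement monotones. Van Luijk, Stottmeister, Werner and Wilming \cite{pure} settled the first question: in type III all pure states are approximately interconvertible, and in type $\mathrm{III}_1$ no communication is needed.

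These theorems assume \emph{Haag duality}, $\A=\B'$. Purity of a state of the joint system only implies that $\A\subseteq\B'$ is an irreducible subfactor. The inclusion is proper in basic examples with superselection sectors, such as two intervals in a conformal field theory \cite{klm} and two cones in the toric code \cite{naa}. Moreover, Haag duality is equivalent to uniqueness of purifications \cite{uniq}, so the main tool of the theory is lost with it. The index of the inclusion has an interpretation through secret sharing \cite{fno}, and \cite{uniq} asks whether it also quantifies the non-uniqueness of purifications. Some results are known to survive for states that are preserved by a conditional expectation \cite[\S4.2]{llsw}.

In this paper we treat arbitrary states, for pairs admitting a normal conditional expectation $\B'\to\A$. Our main result, Theorem~\ref{main}, says that in type III, protocols with two messages are dense in the set of all quantum channels. In particular, all mixed states are approximately interconvertible, and any global unitary can be approximately applied to an unknown state. The theorem also shows that the Lo--Popescu reduction to one message is equivalent to Haag duality. For an injective $\mathrm{III}_1$-factor and its commutant, density can be obtained from embezzlement \cite{emb} and teleportation. We are not aware of an earlier proof for general type III factors, even under Haag duality.

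We then identify the index as a cost. In type $\mathrm{III}_1$ its logarithm is the classical communication needed for state conversion (Theorem~\ref{comm}). In type II we determine the distillation and dilution rates of pure states, and find that they differ by up to the logarithm of the index (Theorem~\ref{rates}). This gives an answer to the question of \cite{uniq}. An example shows that the main theorem fails for three parties, even under Haag duality.

Our protocols are modelled on quantum state merging \cite{how} and its reverse. The two averaging computations combine the decoupling method of \cite{how} with the idea behind Popa's local quantisation \cite{popa81}. The input which removes any need for hyperfiniteness is Marrakchi's relative Dixmier theorem \cite{mar}.

Section~\ref{s:pre} collects the results that we quote. Section~\ref{s:locc} defines LOCC and proves two general estimates, and Section~\ref{s:one} characterises one-way convertibility. The main theorem is proved in Section~\ref{s:main}. Section~\ref{s:ind} contains the results on the index, with examples, and we end with open questions.

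\section{Preliminaries}\label{s:pre}

Hilbert spaces are separable, inner products are linear in the first variable, and $\xi\eta^*$ is the operator $\zeta\mapsto(\zeta,\eta)\xi$. A \emph{channel} is a completely positive trace-preserving map on the trace class $\mathcal T(H)$. We write $\U(\A)$ for the unitary group of $\A$, and $\A_\nu$ for the centraliser of a faithful normal state $\nu$.

For a functional $\theta$, put $(a\theta b)(x)=\theta(bxa)$. An \emph{instrument} in $\A$ is a countable family $(a_i)$ in $\A$ with $\sum a_i^*a_i=1$. In the standard form, a normal functional can be written as $\theta=(\,\cdot\,\xi,\eta)$ with $\|\xi\|\|\eta\|=\|\theta\|$. Hence, by the Cauchy--Schwarz inequality, any two instruments satisfy
\begin{equation}\label{contr}
\sum_i\|a_i\theta c_i^*\|\le\|\theta\|.
\end{equation}
Similarly, if $\sum\|\xi_i\|^2\le1$ and $\sum\|\eta_i\|^2\le1$, then
\begin{equation}\label{vec}
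\sum_i\|\xi_i\xi_i^*-\eta_i\eta_i^*\|_1\le2\Big(\sum_i\|\xi_i-\eta_i\|^2\Big)^{1/2}.
\end{equation}

Throughout, $\A$ and $\B$ are commuting von Neumann algebras on $H$, belonging to Alice and Bob, and
\[\M:=\B'\supseteq\A.\]
For $\psi\in H$, let $\om_\psi(x)=(x\psi,\psi)$, \emph{regarded as a functional on $\M$}. For a vector $\Xi$ or a density operator $\sigma$ on $H\ten\bC^d$, we likewise regard $\om_\Xi$ and $\om_\sigma$ as functionals on $\M\ten M_d$.

\begin{definition}
The pair $(\A,\B)$ is an \emph{expected system} if $\A'\cap\M=\bC$, the factor $\A$ is not of type I, and there is a normal conditional expectation $E:\M\to\A$. A functional $\om$ on $\M$ is \emph{invariant} if it equals $\om E:=\om\circ E$.
\end{definition}

The first condition says that $\A$ and $\B$ generate $\B(H)$. It forces Haag duality when $\A$ is of type I, which is why we exclude that case. The expectation is faithful, since its support lies in $\A'\cap\M$. If $\A$ is of type III, then so are $\M$ and $\B$, and every normal state on $\M$ is a vector state.

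The \emph{index} $I\in[1,\infty]$ is the least constant such that $x\le IE(x)$ for all $x\in\M^+$. We use the following standard properties \cite{jones,kosaki,pp}. The index equals $1$ exactly when $\A=\M$. It is multiplicative under tensor products, and unchanged on compressing by a non-zero projection of $\A$. If $I<\infty$, then $(\B,\A)$ is an expected system of the same index, and some projection $e\in\M$ satisfies $E(e)=I^{-1}$. If $\M$ is of type $\mathrm{II}_1$, then $I^{-1}$ is the infimum of $\|E(f)\|$ over non-zero projections $f\in\M$, also when $I=\infty$.

We quote five further results, all for algebras with separable predual. The main theorem uses only the first two.
\begin{enumerate}
\item[(F1)] Let $\A\subseteq\M$ have a faithful normal conditional expectation, and let $x\in\M$. Then the weak* closed convex hull of $\{u^*xu:u\in\U(\A)\}$ meets $\A'\cap\M$ \cite{mar}.
\item[(F2)] Every type III factor has a faithful normal state whose centraliser is of type $\mathrm{II}_1$ \cite[Theorem 11.1]{hs}. This centraliser contains a unital copy of $M_m$ for every $m$.
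\item[(F3)] Let $\Q\subseteq\N$ be a $\mathrm{II}_1$-subfactor with a faithful normal conditional expectation and $\Q'\cap\N=\bC$. Then $\Q$ contains a hyperfinite $\mathrm{II}_1$-factor $\mathcal R$ with $\mathcal R'\cap\N=\bC$ \cite{popa81}.
\item[(F4)] On a $\mathrm{III}_1$-factor, the unitary orbit of any normal state is norm dense in the set of normal states \cite{cs}.
\item[(F5)] If $\A\subseteq\M$ is irreducible of finite index and $\A$ is of type $\mathrm{III}_1$, then $\A$ has a faithful normal state $\nu_0$ with $(\A_{\nu_0})'\cap\M=\bC$.
\end{enumerate}
The last statement is the finite-index case of the relative bicentraliser theorem \cite{popa95,ahhm}. That theorem assumes that $\A$ has trivial bicentraliser, which holds by \cite{haa} if $\A$ is injective and by \cite{hm} in general.

\section{Local Operations and Classical Communication}\label{s:locc}

We use the definition of \cite{cklt,pure}, written in terms of Kraus operators. In this section $(\A,\B)$ may be any commuting pair.

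\begin{definition}
An \emph{LOCC protocol} has finitely many rounds. In each round one party applies an instrument in their own algebra, chosen according to their earlier outcomes and the messages received. They may then send a message, which is a function of these data. The protocol defines a channel $\Lambda$, whose Kraus operators are the products of the operators applied along each branch.

A protocol is \emph{one-way} if just one message is sent. It is a \emph{two-message protocol} if Alice sends one message and Bob then sends one. A density operator $\rho$ is \emph{approximately convertible} to $\sigma$ if $\|\Lambda(\rho)-\sigma\|_1$ can be made arbitrarily small. We identify a unit vector $\psi$ with $\psi\psi^*$.
\end{definition}

The next lemma produces all of our protocols. It applies uniqueness of purifications to $\M$ and its commutant $\B$, where it is valid. The space $\bC^d$ is a reference system on which neither party acts.

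\begin{lemma}\label{two}
Let $\Xi$ be a unit vector in $H\ten\bC^d$ and let $\sigma$ be a density operator on this space. Let $(a_i)$ be a finite instrument in $\A$, let $u_{ij}\in\U(\A)$, and let $(p_{ij})$ be a finite probability distribution. Suppose that
\[\sum_i\Big\|a_i\om_\Xi a_i^*-\sum_jp_{ij}u_{ij}\om_\sigma u_{ij}^*\Big\|\le\delta.\]
Then there is a protocol $\Lambda$, in which Alice sends $i$ and Bob sends $j$, with
\[\|(\Lambda\ten\id)(\Xi\Xi^*)-\sigma\|_1\le4\sqrt\delta.\]
\end{lemma}

\begin{proof}
Write $\sigma=\sum_l\eta_l\eta_l^*$. Fix $i$, and let $\delta_i$ be the $i$-th term of the sum in the hypothesis. Let $\cP=\M\ten M_d$ act diagonally on $\bigoplus_{j,l}(H\ten\bC^d)$, and put $\zeta=(\sqrt{p_{ij}}\,u_{ij}\eta_l)_{j,l}$. The functionals on $\cP$ defined by $a_i\Xi$ and $\zeta$ are at distance $\delta_i$. Their representatives $\xi',\zeta'$ in the positive cone of the standard form therefore satisfy $\|\xi'-\zeta'\|^2\le\delta_i$ \cite{std}.

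By uniqueness of the GNS representation, there are partial isometries $w,w'$ intertwining the actions of $\cP$ such that $wa_i\Xi=\xi'$ and $w'\zeta'=\zeta$. Thus $w'w$ is a contractive column $(b_{ijl})_{j,l}$ with entries in $\cP'=\B\ten1$, and $\|w'wa_i\Xi-\zeta\|^2\le\delta_i$. Summing over $i$ gives
\[\sum_{i,j,l}\|u_{ij}^*b_{ijl}a_i\Xi-\sqrt{p_{ij}}\,\eta_l\|^2\le\delta.\]

Alice applies $(a_i)$ and sends $i$. Bob completes $(b_{ijl})_{j,l}$ to an instrument by adding one operator, applies it, and sends $j$. On the added outcome he sends any fixed value of $j$. Alice then applies $u_{ij}^*$. By \eqref{vec}, the branches $(i,j,l)$ contribute an operator within $2\sqrt\delta$ of $\sigma$. The other branches therefore have total probability at most $2\sqrt\delta$.
\end{proof}

Our obstructions come from a quantitative form of the necessity half of Nielsen's theorem in \cite{cklt}. For a semi-finite factor $(\N,\tau)$ and $\rho\in L^1(\N,\tau)^+$, put
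\[k_s(\rho)=\sup\{\tau(\rho x):x\in\N,\ 0\le x\le1,\ \tau(x)\le s\}.\]
This function is sublinear and $1$-Lipschitz in $\rho$. It is the integral of the singular value function of $\rho$ over $(0,s)$, so $k_s(y^*y)=k_s(yy^*)$ \cite{fk}.

\begin{lemma}\label{kyfan}
Suppose that $\A\subseteq\N\subseteq\M$ with $\N$ a semi-finite factor, and let $\rho_\xi$ be the density of $\om_\xi|_\N$. If $\psi,\varphi$ are unit vectors and an LOCC protocol satisfies $\|\Lambda(\psi\psi^*)-\varphi\varphi^*\|_1\le\delta$, then
\[k_s(\rho_\psi)\le k_s(\rho_\varphi)+2\sqrt\delta,\qquad s>0.\]
\end{lemma}

\begin{proof}
For an instrument $(c_i)$ in $\B$ we have $\rho_\xi=\sum\rho_{c_i\xi}$. For an instrument in $\A$ we have $\rho_{c_i\xi}=c_i\rho_\xi c_i^*$ and $\rho_\xi=\sum\rho_\xi^{1/2}c_i^*c_i\rho_\xi^{1/2}$. In both cases $k_s(\rho_\xi)\le\sum k_s(\rho_{c_i\xi})$. By induction, the same holds for the Kraus operators $(c_i)$ of the protocol.

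Put $\lambda_i=(c_i\psi,\varphi)$. Then $\sum\|c_i\psi-\lambda_i\varphi\|^2=1-\sum|\lambda_i|^2\le\delta$, and the claim follows from \eqref{vec}.
\end{proof}

\section{State Convertibility via One-Way LOCC}\label{s:one}

One-way convertibility has a description of Nielsen's type for every commuting pair. States are compared on the larger algebra $\M$, but only unitaries of $\A$ may be used. For a factor $\A=\M$ this is the criterion of \cite{cklt,pure}, whose arguments we adapt.

\begin{theorem}\label{oneway}
For unit vectors $\psi,\varphi\in H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\psi$ is approximately convertible to $\varphi$ by one-way protocols from Bob to Alice;
\item $\om_\psi$ lies in the norm closed convex hull of $\{u\om_\varphi u^*:u\in\U(\A)\}$ in $\M_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) Apply Lemma~\ref{two} with $d=1$ and the trivial instrument.

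(i)$\Rightarrow$(ii) Take such a protocol with error at most $\delta\in(0,1)$. Its Kraus operators are $a_{ij}b_i$, for instruments $(b_i)$ in $\B$ and $(a_{ij})_j$ in $\A$. Put $\lambda_{ij}=(a_{ij}b_i\psi,\varphi)$ and $p_i=\sum_j|\lambda_{ij}|^2$, so that $p:=\sum p_i\in[1-\delta,1]$.

If $p_i>0$, then $w_i=p_i^{-1/2}\sum_j\lambda_{ij}a_{ij}^*$ is a contraction in $\A$ with $(b_i\psi,w_i\varphi)=\sqrt{p_i}$. By the Russo--Dye theorem there is $u_i\in\U(\A)$ with $\operatorname{Re}(b_i\psi,u_i\varphi)\ge(1-\delta)\sqrt{p_i}$. If $p_i=0$, take $u_i=1$. Then
\begin{equation}\label{normal}
\sum_i\|b_i\psi-\sqrt{p_i}\,u_i\varphi\|^2\le1+p-2(1-\delta)p\le3\delta.
\end{equation}
Since $\sum\om_{b_i\psi}=\om_\psi$ on $\M$, \eqref{vec} gives $\|\om_\psi-\sum p_iu_i\om_\varphi u_i^*\|\le2\sqrt{3\delta}$. Now let $\delta\to0$.
\end{proof}

\begin{proposition}\label{fail}
Let $(\A,\B)$ be an expected system with $\A$ of type III and $\A\ne\M$. There are two unit vectors, neither of which is approximately convertible to the other by one-way protocols in either direction.
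\end{proposition}

\begin{proof}
For $t\ge1$ and $\om\in\M_*^+$, let
\[\gamma_t(\om)=\sup\{\om(x)-t\,\om(E(x)):x\in\M,\ 0\le x\le1\}.\]
This function is sublinear, Lipschitz and unchanged under conjugation by $\U(\A)$. By Theorem~\ref{oneway}, converting $\psi$ to $\varphi$ with a message from Bob requires $\gamma_t(\om_\psi)\le\gamma_t(\om_\varphi)$ for all $t$.

For an instrument $(a_i)$ in $\A$, testing on $x=\sum a_i^*x_ia_i$ shows that $\sum\gamma_t(a_i\om a_i^*)\le\gamma_t(\om)$. If the message comes from Alice, then \eqref{normal}, with the parties exchanged, gives such an instrument with $\sum\|a_i\om_\psi a_i^*-p_i\om_\varphi\|\le2\sqrt{3\delta}$. So this direction requires $\gamma_t(\om_\psi)\ge\gamma_t(\om_\varphi)$ for all $t$. It suffices to find two normal states for which the functions $t\mapsto\gamma_t$ cross.

Let $\nu$ be a faithful invariant normal state. The states dominated by multiples of $\nu$ span a dense subspace of $\M_*$, so one of them is not invariant. Averaging it with $\nu$, we obtain a non-invariant state $\om$ with $\om\le C\om E$ for some $C$. Since $\gamma_1(\om)>0$, we may choose $t>1$ with $\gamma_t(\om)>0$, and then $s\in(0,1)$ with $1+sC\le t$. Take isometries $w_1,w_2\in\A$ with orthogonal ranges, and put
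\[\om'=(1-s)\,\om E+s\,\om,\qquad \om''=(1-\tfrac s2)\,w_1(\om E)w_1^*+\tfrac s2\,w_2\om w_2^*.\]
Then $\gamma_1(\om')=s\gamma_1(\om)$ and $\gamma_t(\om')=0$. Also $\gamma_r(\om'')=\frac s2\gamma_r(\om)$ for all $r\ge1$: sublinearity gives one inequality, and testing on $w_2xw_2^*$ gives the other. Thus $\gamma_1(\om')>\gamma_1(\om'')$, while $\gamma_t(\om')<\gamma_t(\om'')$.
\end{proof}

\section{The Main Theorem}\label{s:main}

From now on $(\A,\B)$ is an expected system. The protocol for the main theorem has two steps. Alice's measurement makes the state on $\M$ invariant and independent of the reference system, which hands the unknown input to Bob. Bob's measurement then produces the desired output up to a unitary in $\A$. We prepare these steps in reverse order.

An \emph{average} is a map $T\theta=\frac1n\sum_{j=1}^nu_j\theta u_j^*$ with $u_j\in\U(\A)$. Averages are contractive, closed under composition, and preserve $\theta(1)$.

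\begin{lemma}\label{dix}
Let $\theta_1,\dots,\theta_k\in\M_*$ vanish at $1$, and let $\ep>0$. There is an average $T$ with $\|T\theta_l\|<\ep$ for all $l$.
\end{lemma}

\begin{proof}
By composing averages, it suffices to treat one functional $\theta$. If the claim fails, the Hahn--Banach theorem gives $x\in\M$ and $c>0$ with $\operatorname{Re}\theta(u^*xu)\ge c$ for all $u\in\U(\A)$. By (F1), the same inequality holds with a scalar in place of $u^*xu$. This contradicts $\theta(1)=0$.
\end{proof}

In the next two propositions, $\A$ is of type III, $\om$ is a normal state on $\cP=\M\ten M_d$, and $\varrho$ is its restriction to $M_d$.

\begin{proposition}[Splitting]\label{split}
For every normal state $\beta$ on $\A$ and every $\ep>0$, there is an average $T$ with $\|T\om-\beta E\ten\varrho\|<\ep$.
\end{proposition}

\begin{proof}
The $d^2$ matrix entries of $\om-\beta E\ten\varrho$ vanish at $1$. By Lemma~\ref{dix}, some average $T_1$ satisfies $\|T_1\om-\alpha E\ten\varrho\|<\ep/2$, where $\alpha=T_1\beta$.

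It remains to recall why $\beta$ lies in the closed convex hull of the unitary orbit of $\alpha$ in $\A_*$. By the Hahn--Banach theorem, it suffices to show that $\sup_u\alpha(u^*xu)$ is the top of the spectrum of each self-adjoint $x\in\A$. Take a projection $e\ne0,1$ below a spectral projection of $x$ near the top of the spectrum. Take also a projection $f\ne1$ with $\alpha(f)$ close to $1$. In a type III factor $e$ and $f$ are unitarily equivalent, which proves the claim.
\end{proof}

Applying a random unitary does not accomplish the first step, because Lemma~\ref{two} needs the state to be decoupled for \emph{each} outcome. We achieve this by superposing the unitaries with random operator coefficients.

\begin{proposition}[Merging]\label{merge}
For every $\ep>0$, there are a normal state $\beta$ on $\A$ and an instrument $a_1,\dots,a_N$ in $\A$ such that
\[\sum_{i=1}^N\big\|a_i\om a_i^*-N^{-1}\beta E\ten\varrho\big\|<\ep.\]
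\end{proposition}

\begin{proof}
Take a state $\nu_0$ on $\A$ as in (F2). By Proposition~\ref{split}, there are $u_1,\dots,u_n\in\U(\A)$ such that $\bar\om=\frac1n\sum u_j\om u_j^*$ is within $\ep/2$ of $\nu_0E\ten\varrho$.

The state $\nu=\nu_0E\ten d^{-1}\tr$ on $\cP$ is faithful, and its centraliser contains $\A_{\nu_0}$. Write $\|y\|_\nu=\nu(y^*y)^{1/2}$. The functionals $y\nu$, $y\in\cP$, are dense in $\cP_*$, so there are $y_{jl}\in\cP$ with
\[\|u_j\om u_l^*-y_{jl}\nu\|<\frac{\ep}{8n},\qquad 1\le j,l\le n.\]
Next choose $m$ with $n\sqrt{2/m}\,\max_{j,l}\|y_{jl}\|_\nu<\ep/4$, and matrix units $(e_{rs})_{r,s=1}^m$ in $\A_{\nu_0}$ with $\sum e_{rr}=1$.

Let $g_{jr}$ be independent uniform random signs, and set
\[v_j=\sum_{r=1}^mg_{jr}e_{1r},\qquad a=\frac1{\sqrt n}\sum_{j=1}^nv_ju_j,\qquad X=a\om a^*.\]
Since $\bE\,v_l^*v_j=\delta_{jl}1$, we have $\bE\,a^*a=1$. The $N=2^{nm}$ values of $N^{-1/2}a$ therefore form an instrument. Moreover, $\bE X=\sum_re_{1r}\bar\om e_{r1}$. By \eqref{contr}, this is within $\ep/2$ of $\beta E\ten\varrho$, where $\beta=\sum_re_{1r}\nu_0e_{r1}$. It remains to prove that $\bE\|X-\bE X\|<\ep/2$.

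As each $v_l$ lies in the centraliser of $\nu$, we have
\[X':=\frac1n\sum_{j,l}v_j(y_{jl}\nu)v_l^*=\frac1n\sum_{j,l}(v_jy_{jl}v_l^*)\nu,\]
and \eqref{contr} gives $\bE\|X-X'\|<\ep/8$. Fix $j,l$, write $y=y_{jl}$, and put
\[z=v_jyv_l^*-\bE\,v_jyv_l^*=\sum_{r,s:\ (j,r)\ne(l,s)}g_{jr}g_{ls}\,e_{1r}ye_{s1}.\]
Distinct products of signs are orthonormal, and each occurs at most twice in this sum. Hence
\[\bE\|z\|_\nu^2\le2\sum_{r,s}\nu(e_{1s}y^*e_{rr}ye_{s1})=2\|y\|_\nu^2.\]
Since $z=ze_{11}$ and $\nu(e_{11})=1/m$, every contraction $x\in\cP$ satisfies
\[|\nu(xz)|=|\nu(e_{11}xz)|\le m^{-1/2}\|z\|_\nu.\]
Thus $\bE\|z\nu\|\le\sqrt{2/m}\,\|y\|_\nu$. Summing over $j,l$ gives $\bE\|X'-\bE X'\|<\ep/4$, and so $\bE\|X-\bE X\|<\ep/2$.
\end{proof}

We can now combine the two steps.

\begin{theorem}\label{main}
Let $(\A,\B)$ be an expected system on $H$. The following are equivalent:
\begin{enumerate}[(i)]
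\item $\A$ is of type III;
\item for every channel $\Gamma$ on $\mathcal T(H)$, there is a sequence of two-message protocols $\Lambda_d$ with $\|\Lambda_d(\rho)-\Gamma(\rho)\|_1\to0$ for all $\rho\in\mathcal T(H)$;
\item every density operator is approximately convertible to every other;
\item every unit vector is approximately convertible to every other.
\end{enumerate}
When these conditions hold, one-way protocols suffice in \emph{(iv)} if and only if $\A=\B'$. This is so even if the direction of the message may depend on the two vectors.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $(\xi_r)$ be an orthonormal basis of $H$, and let $(e_r)$ be the standard basis of $\bC^d$. Put
\[\Xi=d^{-1/2}\sum_{r=1}^d\xi_r\ten e_r,\qquad\sigma=(\Gamma\ten\id)(\Xi\Xi^*),\qquad\delta=d^{-4}.\]
The states $\om_\Xi$ and $\om_\sigma$ have the same restriction $\varrho$ to $M_d$. Apply Proposition~\ref{merge} to $\om_\Xi$ with error $\delta/2$, obtaining $(a_i)_{i=1}^N$ and $\beta$. Then apply Proposition~\ref{split} to $\om_\sigma$ and this $\beta$, again with error $\delta/2$. We obtain an average $T$ with
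\[\sum_i\|a_i\om_\Xi a_i^*-N^{-1}T\om_\sigma\|<\delta.\]
Lemma~\ref{two} gives a two-message protocol $\Lambda_d$ with $\|((\Lambda_d-\Gamma)\ten\id)(\Xi\Xi^*)\|_1\le4d^{-2}$. Taking matrix entries,
\[\|(\Lambda_d-\Gamma)(\xi_r\xi_s^*)\|_1\le4/d,\qquad r,s\le d.\]
The operators $\xi_r\xi_s^*$ span a dense subspace of $\mathcal T(H)$ and channels are contractive, so (ii) follows.

(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) Take $\Gamma(\rho)=\tr(\rho)\sigma$, where $\sigma$ is the target state.

(iv)$\Rightarrow$(i) Suppose that $\A$ is of type II, and apply Lemma~\ref{kyfan} with $\N=\A$. Given a unit vector $\varphi$, choose $s>0$ with $k_s(\rho_\varphi)<1$. Let $\psi$ be a unit vector in the range of a projection of $\A$ of trace at most $s$. Then $k_s(\rho_\psi)=1$, so $\psi$ is not approximately convertible to $\varphi$.

Finally, let $\A$ be of type III. If $\A=\M$, then one-way protocols suffice by Proposition~\ref{split} and Theorem~\ref{oneway}, as was shown in \cite{pure}. If $\A\ne\M$, then they do not, by Proposition~\ref{fail}.
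\end{proof}

\begin{remark}
The expectation cannot simply be omitted. Let $\A$ be of type $\mathrm{III}_1$, let $\M$ be its crossed product by a modular group, and let $\B=\M'$. Then $\M$ is a $\mathrm{II}_\infty$-factor and $\A'\cap\M=\bC$ \cite{ct}. The proof of (iv)$\Rightarrow$(i), with $\N=\M$, shows that (iv) fails.
\end{remark}

\begin{example}
The theorem is also specific to two parties. Let $\bC^{2k+1}$ have orthonormal basis $e_1,\dots,e_k,f_1,\dots,f_k,o$, and put
\[\chi_k=\frac1{\sqrt{3k}}\sum_{j=1}^k(e_j\ten f_j\ten o+o\ten e_j\ten f_j+f_j\ten o\ten e_j).\]
Form the infinite tensor product along $\Psi=\chi_2\ten\chi_3\ten\chi_2\ten\chi_3\ten\cdots$. The marginals of $\chi_k$ have eigenvalues $1/3$ and $1/(3k)$, and $\log2/\log3$ is irrational. The three local algebras are therefore injective $\mathrm{III}_1$-factors. They satisfy Haag duality across every cut \cite{multi}.

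Let $\Phi$ be obtained from $\Psi$ by replacing the first factor with a product vector. We claim that every three-party LOCC protocol satisfies
\[(\Lambda(\Phi\Phi^*)\Psi,\Psi)\le1/6.\]
The argument compares a count of product terms with the largest product overlap, in the spirit of \cite{hmmov}.

It suffices to bound the contribution of finitely many branches. By Kaplansky's theorem, we may approximate each truncated instrument strongly by a contractive column acting on finitely many tensor factors. So assume that the Kraus operators $c_i$ are product operators on the first $n$ factors, with $\sum c_i^*c_i\le1$.

On these factors, $\Psi_n$ is a uniform superposition of some number $R$ of orthonormal product vectors. The vector $\sqrt R\,\Psi_n$ is a sum of locally orthogonal blocks of the form $\sum_{p,q,r}e_{pq}\ten e_{qr}\ten e_{rp}$. Since $|\tr(xyz)|\le\|x\|_2\|y\|_2\|z\|_2$, the Cauchy--Schwarz inequality over the blocks shows that $\Psi_n$ has overlap at most $R^{-1/2}$ with any unit product vector. On the other hand, $\Phi_n$ is a uniform superposition of $R/6$ orthonormal product vectors $\zeta_l$. Hence
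\[\sum_i|(c_i\Phi_n,\Psi_n)|^2\le\sum_{i,l}|(c_i\zeta_l,\Psi_n)|^2\le\frac1R\sum_{i,l}\|c_i\zeta_l\|^2\le\frac16.\]
\end{example}

\section{The Jones Index and Entanglement}\label{s:ind}

Proposition~\ref{merge} gives no control on the number of outcomes. When a centraliser is irreducible, the following lemma does. It underlies both applications in this section.

\begin{lemma}\label{pinch}
Let $\nu$ be a faithful normal state on a von Neumann algebra $\N$, and let $\Q\subseteq\N_\nu$ be a $\mathrm{II}_1$-factor with $\Q'\cap\N=\bC$. Let $0\le\om\le L\nu$, let $K$ be a power of $2$, and let $\ep>0$. There are projections $p_1,\dots,p_K\in\Q$ with sum $1$ and $\nu(p_i)=1/K$, such that
\[\sum_{i=1}^K\|p_i\om p_i-\om(1)p_i\nu\|\le\sqrt{L\om(1)/K}+\ep.\]
\end{lemma}

\begin{proof}
Work in the standard form $L^2(\N)$, with its left and right actions and with the vector $\Omega$ representing $\nu$. Then $q\Omega=\Omega q$ for $q\in\Q$. For $h\in L^2(\N)$, let $\theta_h(x)=(x\Omega,h)$. If $p\in\Q$ is a projection, then $(p\theta_hp)(x)=(xp\Omega,php)$, so
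\begin{equation}\label{php}
\|p\theta_hp\|\le\nu(p)^{1/2}\|php\|.
\end{equation}
There is $b\in\N'$ with $0\le b\le L$ and $\om=\theta_{b\Omega}$. The vector $h=b\Omega-\om(1)\Omega$ is orthogonal to $\Omega$. It satisfies $\theta_h=\om-\om(1)\nu$ and $\|h\|^2\le\|b\Omega\|^2\le L\om(1)$.

There is a $\nu$-preserving expectation onto $\Q$. So (F3) gives increasing unital subalgebras $F_m\cong M_{2^m}$ of $\Q$ whose union has trivial relative commutant in $\N$. Let $P_m$ be the projection $\xi\mapsto\int_{\U(F_m)}u\xi u^*\,du$. For $x\in\N$, every weak* cluster point of the sequence $\int_{\U(F_m)}uxu^*\,du$ equals $\nu(x)1$. Hence $P_m$ decreases to the projection onto $\bC\Omega$. Choose $m$ with $n:=2^m\ge K$ and $\|P_mh\|<\ep$, and put $h'=h-P_mh$.

As an $F_m$-bimodule, $L^2(\N)=L^2(M_n)\ten H_0$ for some Hilbert space $H_0$. We have $h'\in V\ten H_0$, where $V$ is the space of traceless matrices. Let $p_1,\dots,p_K$ be a Haar-random unitary conjugate of a partition of unity in $F_m$ into projections of rank $n/K$. Compress the projection $y\mapsto p_iyp_i$ to $V$ and take its mean. By Schur's lemma the result is a scalar $c$, and taking traces gives
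\[c(n^2-1)=n^2/K^2-1/K.\]
Thus $c\le K^{-2}$ and $\bE\|p_ih'p_i\|\le\|h\|/K$. By \eqref{php}, some choice of partition satisfies $\sum\|p_i\theta_{h'}p_i\|\le\|h\|/\sqrt K$. By \eqref{contr}, replacing $h'$ with $h$ adds at most $\ep$.
\end{proof}

\subsection{Classical communication}
For a $\mathrm{III}_1$-factor and its commutant, pure states can be approximately converted without communication \cite{pure}. At finite index, the index determines how much is needed.

\begin{theorem}\label{comm}
Let $(\A,\B)$ be an expected system of finite index $I$, with $\A$ of type $\mathrm{III}_1$.
\begin{enumerate}[(i)]
\item Let $\psi,\varphi$ be unit vectors and let $K$ be a power of $2$. There is a two-message protocol, each of whose messages takes at most $K$ values, with
\[\|\Lambda(\psi\psi^*)-\varphi\varphi^*\|_1\le6(I/K)^{1/4}.\]
\item For either party, there are unit vectors $\psi,\varphi$ with the following property. If the list of all messages sent by that party in an LOCC protocol takes at most $K$ values, then
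\[(\Lambda(\psi\psi^*)\varphi,\varphi)\le K/I.\]
The number of rounds and the other party's messages are unrestricted.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $\nu_0$ as in (F5), and put $\nu=\nu_0E$ and $\Q=\A_{\nu_0}$. We claim that for every normal state $\om$ on $\M$ and every $\ep>0$, there are $w\in\U(\A)$ and a partition $(p_i)$ as in Lemma~\ref{pinch} with
\begin{equation}\label{claim}
\sum_i\|p_iw\om w^*p_i-p_i\nu\|\le\sqrt{I/K}+\ep.
\end{equation}
Given $\eta>0$, use (F4) to choose $w$ with $\|(w\om w^*)E-\nu\|<\eta^2$. The vectors $\xi$ and $\Omega$ representing these two states in the positive cone of $L^2(\M)$ satisfy $\|\xi-\Omega\|<\eta$. Since $w\om w^*\le I\,(w\om w^*)E$, we have $w\om w^*=\om_{b\xi}$ for some $b$ in the commutant with $\|b\|^2\le I$. The functional $\om_{b\Omega}$ is dominated by $I\nu$ and lies within $2I\eta$ of $w\om w^*$. Applying Lemma~\ref{pinch} to it proves \eqref{claim} when $\eta$ is small.

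Apply the claim to $\om_\psi$. The states $Kp_i\nu$ are invariant, so (F4) gives $w_i\in\U(\A)$ with $\|w_i(Kp_i\nu)w_i^*-\nu\|<\ep$. The instrument $a_i=w_ip_iw$ then satisfies
\[\sum_{i=1}^K\|a_i\om_\psi a_i^*-K^{-1}\nu\|\le\sqrt{I/K}+2\ep.\]
Now apply the claim to $\om_\varphi$, obtaining $w'$ and $(p_l')$. Let $\lambda$ be a primitive $K$-th root of unity, and put $z=\sum_l\lambda^lp_l'$ and $u_j=z^jw'$. Then
\[\Big\|\frac1K\sum_{j=1}^Ku_j\om_\varphi u_j^*-\nu\Big\|=\Big\|\sum_lp_l'w'\om_\varphi w'^*p_l'-\nu\Big\|\le\sqrt{I/K}+\ep.\]
Lemma~\ref{two} applies with $\delta=2\sqrt{I/K}+3\ep$. As $4\sqrt2<6$, this proves (i) for small $\ep$.

(ii) By symmetry, it suffices to consider Bob. Take a projection $e\in\M$ with $E(e)=I^{-1}$, a unit vector $\varphi\in eH$, and a unit vector $\psi$ with $\om_\psi$ invariant.

Let $l$ and $m$ denote the lists of Alice's and Bob's messages. Then $\Lambda=\sum_{l,m}\Psi_{l,m}\circ\Phi_{l,m}$, where $\Phi_{l,m}$ has Kraus operators in $\A$ and $\Psi_{l,m}$ has Kraus operators in $\B$. Each $\Psi_{l,m}$ is trace non-increasing. So is $\sum_l\Phi_{l,m}$ for fixed $m$, since it describes Alice's actions when she is fed the messages $m$. Let $(a_{mk})_k$ be its Kraus operators. As $e$ commutes with $\B$ and $\om_\psi$ is invariant,
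\[\tr(e\Lambda(\psi\psi^*))\le\sum_{m,k}\om_\psi(a_{mk}^*ea_{mk})=\sum_{m,k}\om_\psi(a_{mk}^*E(e)a_{mk})\le K/I.\qedhere\]
\end{proof}

Since $n$ copies of the system have index $I^n$, the worst-case communication rate is exactly $\log_2I$ bits per copy in each direction. Below this rate, the worst-case fidelity decays exponentially.

\begin{example}
Cut the circle into four intervals, and assign them alternately to Alice and Bob. In the vacuum representation of a completely rational conformal net, this gives an expected system of type $\mathrm{III}_1$. Its index is $\sum_ad_a^2$, where the $d_a$ are the dimensions of the irreducible superselection sectors \cite{klm}. Thus every channel is a pointwise limit of two-message protocols. One message suffices for all pure-state conversions exactly when the vacuum is the only sector, and in general the communication rate is $\log_2\sum_ad_a^2$.
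\end{example}

\subsection{Distillation and dilution}
Suppose now that $\A$ is of type II and that $\M$ has a normal semi-finite faithful trace with $\tau\circ E=\tau$. Such a trace always exists at finite index. We also assume that $\B$ is infinite, which can be arranged by giving Bob an ancilla. Then every normal state on $\M^{\ten n}$ is a vector state.

For a unit vector $\psi$, let $\rho\in L^1(\M,\tau)$ be the density of $\om_\psi$. Put
\[S_\A(\psi)=-\tau(E(\rho)\log E(\rho)),\qquad S_\B(\psi)=-\tau(\rho\log\rho).\]
We say that $\psi$ has \emph{finite entropies} if both integrals converge absolutely. The first quantity is the monotone introduced for $\mathrm{II}_1$-factors in \cite{cklt}. The second is the entropy of Bob's marginal, which has the same singular values as $\rho$ when the trace of $\B$ is suitably normalised.

Call a vector in $H^{\ten n}$ \emph{flat of rank $t$} if its density is $p/t$ for a projection $p\in\A^{\ten n}$ of trace $t$. Flat vectors serve as the unit of entanglement: adjoining a maximally entangled pair of dimension $d$ multiplies the rank by $d$.

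\begin{definition}
Consider sequences of flat vectors $\Omega_n\in H^{\ten n}$ of ranks $t_n$. The \emph{distillable entanglement} $D(\psi)$ is the supremum of $\liminf\frac1n\log t_n$ over sequences for which LOCC converts $\psi^{\ten n}$ to $\Omega_n$ with error tending to $0$. The \emph{entanglement cost} $C(\psi)$ is the infimum of $\limsup\frac1n\log t_n$ over sequences for which LOCC converts $\Omega_n$ to $\psi^{\ten n}$ with error tending to $0$.
\end{definition}

Rescaling $\tau$ shifts both rates by the same constant. If $\tau(1)=1$, they are non-positive and are measured relative to a trace vector.

\begin{theorem}\label{rates}
If $\psi$ has finite entropies, then
\[D(\psi)=S_\B(\psi)\quad\text{and}\quad C(\psi)=S_\A(\psi).\]
The supremum of $C(\psi)-D(\psi)$ over such vectors is $\log I$. In particular, the two rates agree for all of them if and only if Haag duality holds.
\end{theorem}

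\begin{proof}
Fix $\delta>0$. Let $\sigma$ be $\rho$ or $E(\rho)$, and let $S$ be its entropy. Let $e_n(\sigma)$ be the spectral projection of $\sigma^{\ten n}$ for the interval $[e^{-n(S+\delta)},e^{-n(S-\delta)}]$. The weak law of large numbers gives
\begin{equation}\label{lln}
\tau(\sigma^{\ten n}e_n(\sigma))\to1,\qquad\tau(e_n(\sigma))\le e^{n(S+\delta)}.
\end{equation}

\emph{Distillation.} Put $\rho_n=\rho^{\ten n}e_n(\rho)$ and $t=e^{n(S_\B-2\delta)}$. Choose finite projections $q=q_n\in\A^{\ten n}$ with $\tau(q)\ge t$ and $\tau(q\rho^{\ten n})\to1$. In type $\mathrm{II}_1$ we may take $q=1$. Let $K$ be the power of $2$ with $t\le\tau(q)/K<2t$.

Apply Lemma~\ref{pinch} to $q\A^{\ten n}q\subseteq q\M^{\ten n}q$, its normalised trace, and the functional with density $q\rho_nq$. We may take $L=\tau(q)e^{-n(S_\B-\delta)}$, so that $L/K\le2e^{-n\delta}$. Using \eqref{contr} and \eqref{lln}, we obtain partitions $(p_i)$ of $q$ into $K$ equivalent projections with
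\[\sum_i\big\|p_i\rho^{\ten n}p_i-p_i/\tau(q)\big\|_1\to0.\]
Choose $v_i\in\A^{\ten n}$ with $v_i^*v_i=p_i$ and $v_iv_i^*=p_1$. By Lemma~\ref{two}, the instrument $(v_1,\dots,v_K,1-q)$ gives a conversion of $\psi^{\ten n}$ to a flat vector of rank $\tau(p_1)\ge t$, with error tending to $0$. Hence $D\ge S_\B$.

\emph{Dilution.} Let $q=e_n(E(\rho))\in\A^{\ten n}$. Then $\tau(q\rho^{\ten n})\to1$, so $\|q\rho^{\ten n}q-\rho^{\ten n}\|_1\to0$. Apply Lemma~\ref{dix} to $q\A^{\ten n}q\subseteq q\M^{\ten n}q$, and extend the unitaries by $1-q$. This gives averages $T_n$ with $\|T_n\rho^{\ten n}-q/\tau(q)\|_1\to0$. By Lemma~\ref{two}, a flat vector with density $q/\tau(q)$ can be converted to $\psi^{\ten n}$ with error tending to $0$. Hence $C\le S_\A$, by \eqref{lln}.

\emph{Optimality.} Suppose that $\liminf\frac1n\log t_n>S_\B+\delta$, and let $s=e^{n(S_\B+\delta)}$. Then $k_s(\rho^{\ten n})\to1$, while the value of $k_s$ on a flat vector of rank $t_n$ tends to $0$. Lemma~\ref{kyfan} with $\N=\M^{\ten n}$ rules out distillation.

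Suppose instead that $\limsup\frac1n\log t_n<S_\A-\delta$. The value of $k_{t_n}$ on a flat vector of rank $t_n$ is $1$, whereas
\[k_{t_n}(E(\rho)^{\ten n})\le t_ne^{-n(S_\A-\delta)}+o(1)\to0.\]
Lemma~\ref{kyfan} with $\N=\A^{\ten n}$ rules out dilution.

\emph{The gap.} This last step is the known relation between entropy and index \cite{pp}. The difference $S_\A-S_\B$ is the relative entropy of $\om_\psi$ with respect to $\om_\psi E$. It lies in $[0,\log I]$, because $\om_\psi\le I\om_\psi E$. Conversely, fix a non-zero finite projection $q\in\A$ and a non-zero projection $f\in q\M q$. For $\rho=f/\tau(f)$ we have $S_\B=\log\tau(f)$ and $S_\A\ge\log\tau(f)-\log\|E(f)\|$. The infimum of $\|E(f)\|$ is $I^{-1}$, which completes the proof.
\end{proof}

\begin{remark}
Let $I<\infty$, and let $\psi,\varphi$ be two purifications of the same state on $\A$, with finite entropies. Then $C(\varphi)-D(\psi)\le\log I$. By distilling, adjoining maximally entangled pairs and diluting, we can convert copies of $\psi$ to copies of $\varphi$ using any rate of ebits above $\log_2I$.

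This rate cannot be lowered in general. Take a finite projection $q\in\A$ and a projection $e\in q\M q$ with $E(e)=q/I$. Let $\psi$ and $\varphi$ have densities $e/\tau(e)$ and $q/\tau(q)$. They agree on $\A$, and $\varphi$ is flat, but $D(\psi)=\log\tau(q)-\log I$. In this sense the index measures the failure of uniqueness of purifications, as asked in \cite{uniq}. By Jones's theorem \cite{jones}, the worst-case rate is either zero or at least one ebit. Below two ebits it has the form $\log_2(4\cos^2(\pi/k))$ for an integer $k\ge3$.
\end{remark}

\begin{example}
In the ground state representation of the toric code, let Alice hold two well-separated cones and let Bob hold the rest of the plane. This is an expected system of index $4$ \cite{naa} and of type $\mathrm{II}_\infty$ \cite{ogata}. The largest loss incurred by forming a pure state and then distilling it is therefore two ebits per copy.
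\end{example}

\section{Outlook}

Several questions remain open. In type II without Haag duality, we have described one-way convertibility and the rates to and from flat vectors, but we have no criterion for general two-way conversion. We do not know whether any fixed number of messages suffices there. In type III, the convergence in Theorem~\ref{main} is pointwise, and the proof gives no useful bound on the communication needed for a given channel. It would also be of interest to characterise the irreducible pairs without a conditional expectation for which LOCC is dense in the set of channels. Finally, our three-party example shows that the types of the factors across all cuts do not decide multipartite convertibility. The count of product terms acts there as a substitute for a trace, and one may ask whether every obstruction is of this kind.

\end{document}
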